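\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sst}{\mathrm{ss}}
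\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Quantum cohomology and linear programs]{Quantum cohomology of toric orbifolds \\ and linear programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gonz\'alez and Woodward that the linearized quantum Kirwan map identifies a formal Batyrev ring with the quantum orbifold cohomology of a projective toric orbifold. The original proof of injectivity counts critical points of a potential along a toric minimal model program. We replace the count by a linear program. Its optimum shows that every classical Stanley-Reisner relation of every twisted sector holds in the Batyrev ring up to a positive power of the Novikov variable. Beyond the construction of the quantum Kirwan map, the proof needs only the Danilov-Jurkiewicz theorem and standard properties of virtual classes. It requires no genericity beyond stable=semistable, and it produces an explicit basis.
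\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The rational cohomology of a projective simplicial toric variety was computed by Danilov and Jurkiewicz \cite{danilov,jurk}. Write the variety as a git quotient $X \qu G$ of a vector space by a torus. Their result then says that the Kirwan map from the polynomial ring $H_G(X)$ to $H(X \qu G)$ is onto, with kernel generated by certain monomials in the weights. Batyrev \cite{batyrev} proposed to present quantum cohomology by deforming these monomials to binomials. Gonz\'alez and Woodward \cite{gw} proved a corrected form of the proposal for all projective toric orbifolds. In it the polynomial ring is completed, and the Kirwan map is replaced by Woodward's quantum Kirwan map \cite{qk1,qk2,qk3}.

In this paper we give a shorter proof of their theorem. The hard part in \cite{gw} is injectivity, which is reduced to counting the critical points of a Laurent polynomial that lie over the moment polytope. We instead write down a spanning set for the formal Batyrev ring and check that it maps to a basis. Each twisted sector contributes one normalized monomial $\theta$, multiplied by a basis of the classical cohomology of the sector. These elements span because $\theta$ times a classical relation of the sector equals a positive power of $q$ times a multiple of another normalized monomial. The second monomial is found by maximizing the symplectic class over a polyhedron, see Lemma \ref{lp}.

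\begin{notation} \label{setup}
\begin{enumerate}
\item {\rm (Weights)} Let $G$ be a complex torus with Lie algebra $\g$ and cocharacter lattice $\g_\Z = \ker(\exp)$. It acts on $X = \C^k$ with weights $\mu_1,\dots,\mu_k$ that span $\g^\vee$ and lie in an open half-space. For $d \in \g_\R$ put $d_j = \langle \mu_j, d \rangle$. We regard $d$ as the vector $(d_1,\dots,d_k) \in \R^k$, and read inequalities and the ceiling $\lceil d \rceil$ entry by entry. By the half-space condition we may fix $e_+ \in \g_\Z$ with all entries positive.

\item {\rm (Semistability)} Fix $\omega \in \g_\Q^\vee$. A subset $I \subset \{1,\dots,k\}$ is {\em semistable} if $\omega \in \sum_{j \in I} \R_{\ge 0}\, \mu_j$, and {\em unstable} otherwise. The semistable locus $X^{\sst}$ consists of the points with semistable support. We assume that $X^{\sst}$ is non-empty and that stable=semistable, meaning that the weights indexed by any semistable set span $\g^\vee$. Then
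\[ Y := X \qu G = X^{\sst}/G \]
is a smooth proper Deligne-Mumford stack, and $\omega$ is ample on its coarse space. The generic stabilizer may be non-trivial, and a coordinate hyperplane may miss $X^{\sst}$.

\item {\rm (Novikov coefficients)} Let $\Lambda$ be the field of series $\sum_i c_i q^{\rho_i}$ with $c_i \in \C$, $\rho_i \in \Q$ and $\rho_i \to \infty$. It is the completion of the field of Puiseux series, and so is algebraically closed. The series with all $\rho_i \ge 0$ form a $q$-adically complete local ring $\Lambda_0$.

\item {\rm (Quantum cohomology)} Let $S = H_G(X,\Q) = \Sym(\g_\Q^\vee)$, with homogeneous parts $S_n$, and write $\mu^m = \prod_j \mu_j^{m_j}$. As $X$ contains no complete curves, $QH_G(X) = S \otimes \Lambda$ with the ordinary product. Let $QH(Y) = H(I_Y,\Q) \otimes \Lambda$, where $I_Y$ is the inertia stack. We write $T_\tau QH(Y)$ for this space with the orbifold quantum product \cite{agv} at the bulk deformation $\tau$.

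\item {\rm (Batyrev ring)} The {\em quantum Stanley-Reisner ideal} $QSR \subset QH_G(X)$ is generated by the binomials
\[ \mu^{\max(d,0)} - q^{\omega(d)} \mu^{\max(-d,0)}, \qquad d \in \g_\Z . \]
The {\em Batyrev ring} is $B = QH_G(X)/QSR$.

\item {\rm (Formal versions)} Following \cite[Definitions 2.1, 3.3]{gw}, complete with respect to degree and then invert $q$:
\[ R_0 = \prod_{n \ge 0} (S_n \otimes \Lambda_0), \qquad R = \widehat{QH}_G(X) = R_0[q^{-1}] . \]
A sequence in $R$ tends to zero if the exponents of $q$ occurring in it are bounded below, and the least value of exponent plus degree among the terms of its $n$-th member tends to infinity. Let $\widehat{QSR}$ be the closure of $QSR$ in $R$.
\end{enumerate}
\end{notation}

The quantum Kirwan map $\kappa_X^G$ is a formal map from $QH_G(X)$ to $QH(Y)$ that counts affine gauged maps. Its linearization at $\omega$ involves only the stacks $\M(d) = \M_{1,1}^G(\mathbb{A},X,d)$ of maps with one marking and degree $d \in \g_\Q$, which we recall in Definition \ref{affine}. The statement of the main theorem presupposes the following facts, and we take them as given. See \cite[Theorem 1.3]{qk1}, \cite[Sections 5.4, 6]{qk2}, \cite[Theorem 8.6]{qk3}, and for properness also \cite{gsw}.

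\begin{theorem} \label{woodward} {\rm (Construction of the quantum Kirwan map, Woodward)}
\begin{enumerate}
\item Each $\M(d)$ is a proper Deligne-Mumford stack, with evaluation maps $\ev_1$ to $X/G$ and $\ev_\infty$ to the rigidified inertia stack of $Y$. Below any bound on the energy $\omega(d)$, only finitely many $\M(d)$ are non-empty.
\item Let $p$ and $u$ be the universal curve and map. The dual of $Rp_* u^* T_{X/G}$ is a perfect obstruction theory relative to the stack of domain curves, and defines a virtual class $[\M(d)]^{\vir}$.
\item The linearization $K := D_\omega \kappa_X^G$, given by
\[ K(a) = \sum_{d \in \g_\Q} q^{\omega(d)} K_d(a), \qquad K_d(a) = \ev_{\infty,*} \bigl( \ev_1^* a \cap [\M(d)]^{\vir} \bigr), \]
is a homomorphism of $\Lambda$-algebras $QH_G(X) \to T_{\kappa_X^G(\omega)} QH(Y)$.
\end{enumerate}
\end{theorem}

Our aim is the following result, whose first assertion is \cite[Theorem 1.7]{gw}.

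\begin{theorem} \label{main} {\rm (Batyrev presentation)} For any $X, G, \omega$ as in Notation \ref{setup}, the map $D_\omega \kappa_X^G$ extends continuously to $\widehat{QH}_G(X)$ and induces an isomorphism of $\Lambda$-algebras
\[ \widehat{QH}_G(X) / \widehat{QSR} \to T_{\kappa_X^G(\omega)} QH(X \qu G) . \]
Moreover, $\widehat{QSR}$ is the ideal of $\widehat{QH}_G(X)$ generated by $QSR$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item {\rm (Earlier cases)} Presentations of this kind are due to Givental \cite{givental} for semi-Fano toric manifolds, to Iritani \cite{iri:conv} and Fukaya-Oh-Ohta-Ono \cite{fooo} for all projective toric manifolds, and to Coates-Corti-Lee-Tseng \cite{cclt} for weighted projective spaces.

\item {\rm (The original proof)} The method of Sections \ref{surj} and \ref{rels}, taking derivatives of a gauged map at its marking, comes from \cite{qk3} and \cite[Propositions 2.9, 3.5]{gw}. We prove what we need in full. Only degrees $d \ge 0$ are required, so no obstruction bundle has to be computed. The main saving is in Section \ref{bound}. It replaces the minimal model program, the wall-crossing and fibration formulas, Kouchnirenko's theorem and the implicit function theorem used in \cite[Sections 3, 4]{gw}.

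\item {\rm (Other proofs)} Coates-Corti-Iritani-Tseng \cite[Theorem 5.13]{ccit:hodge} present the big equivariant quantum cohomology of semi-projective toric stacks. Their setting is more general. Their isomorphism is built from the mirror theorem \cite{ccit:mirror} and is stated in terms of the mirror map. Tseng-Wang \cite{tw} use the orbifold Seidel representation, with extra generators for the twisted sectors. For toric manifolds Smith \cite{smith} has a short proof based on the Kodaira-Spencer map of \cite{fooo} and the Cohen-Macaulay property of Stanley-Reisner rings. Gonz\'alez \cite{gonzalez} has recently rederived the inclusion $QSR \subset \ker K$ for toric manifolds from a general identity for shift operators. None of these tools is used below. Neither is the Chen-Ruan product, and the quantum product enters only after $K$ is known to induce a bijection.

\item {\rm (Sources of the algebraic argument)} That deformations of the classical relations generate all quantum relations is a principle of Siebert-Tian \cite{st}. It was applied to toric manifolds by McDuff-Tolman \cite[Lemma 5.1]{mt}, and \cite{smith} likewise argues by reduction modulo positive powers of $q$. The principle does not apply to $QSR$ as it stands, since $H(I_Y)$ is in general not a quotient of $S$. We apply it to a module with one generator for each sector. These generators correspond to the box elements of Borisov-Chen-Smith \cite{bcs}, indexed as in Iritani \cite[Section 3]{iri:int}. Their normalization is the one underlying the degeneration of the mirror family in \cite{ccit:hodge}, which is the closest precedent for Section \ref{bound}.
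\end{enumerate}
\end{remark}

The presentation has a second form, in terms of the Landau-Ginzburg potential.

\begin{definition} \label{jac}
\begin{enumerate}
\item {\rm (Jacobian ring)} The {\em Givental potential} $W$ is the restriction of $x_1 + \dots + x_k$ to the subset of $(\Lambda^\times)^k$ where $x^d = q^{\omega(d)}$ for all $d \in \g_\Z$. This subset is a translate of the possibly disconnected dual torus; in the coordinates of \cite{gw}, $x_j = q^{\omega_j} y^{\nu_j}$. The logarithmic derivatives of $W$ are spanned by the sums $\sum c_j x_j$ with $c \in \Q^k$ and $\sum c_j \mu_j = 0$. With $d$ and $c$ ranging over these sets,
\[ \Jac(W) = \Lambda[x_1^{\pm 1},\dots,x_k^{\pm 1}] \Big/ \Bigl\langle x^d - q^{\omega(d)}, \ \sum c_j x_j \Bigr\rangle . \]
\item {\rm (Positive part)} Let $A \subset \Jac(W)$ be the $\Lambda_0$-subalgebra generated by the $x_j$. It is the coordinate ring of the closure of the critical locus in affine space over $\Lambda_0$. As in \cite[Definition 1.13]{gw}, complete at the origin and remove the fiber $q = 0$:
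\[ \Jac_+(W) = \Bigl( \varprojlim_n A / \langle x_1,\dots,x_k \rangle^n \Bigr) [q^{-1}] . \]
\end{enumerate}
\end{definition}

The isomorphism in the next statement is \cite[Theorem 1.15]{gw}. The count of critical points, which was the main step there, is now a consequence.

\begin{theorem} \label{mainjac} {\rm (Jacobian presentation)} There is a canonical isomorphism
\[ T_{\kappa_X^G(\omega)} QH(X \qu G) \to \Jac_+(W), \qquad K(\mu_j) \mapsto x_j . \]
The ring $\Jac_+(W)$ is the product of the local rings of $\Jac(W)$ at the critical points where every $x_j$ has positive $q$-valuation. In particular these points are isolated, and their number with multiplicity is $\dim H(I_Y,\Q)$.
\end{theorem}

Two examples show how the argument works.

\begin{example}
\begin{enumerate}
\item {\rm (A twisted sector)} For weights $\mu_1 = \xi$, $\mu_2 = 2\xi$ and $\omega = \xi$ we have $Y = \P(1,2)$ and $B = \Lambda[\xi]/\langle \mu_1 \mu_2^2 - q \rangle$. The two sectors have classical relations $\mu_1\mu_2 = 0$ and $\mu_2 = 0$. Their normalized monomials are $1$ and $\theta = q^{-1/2} \mu_1 \mu_2$. In $B$ the classical relations become
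\[ \mu_1 \mu_2 \cdot 1 = q^{1/2}\, \theta, \qquad \mu_2 \cdot \theta = q^{1/2} \cdot 1, \]
and the resulting basis is $1, \xi, \theta$.

\item {\rm (A non-Fano surface)} The weights $(1,0), (1,0), (0,1), (-n,1)$ and $\omega = (a,b)$ with $a,b > 0$ give the $n$-th Hirzebruch surface. The classical relations become
\[ \mu_1 \mu_2 = q^a \mu_4^n, \qquad \mu_3 \mu_4 = q^b . \]
For $n > 2$ the first substitution raises the degree, and $B$ has dimension $n+2$. But each substitution also gains a power of $q$. Repeated substitution therefore converges in the completion, which has dimension four.
\end{enumerate}
\end{example}

\section{Quantum Kirwan surjectivity via jets} \label{surj}

In this section we find polynomials whose images under $K$ form a basis of $QH(Y)$. We begin with the classical cohomology of the inertia stack.

\begin{notation} \label{sectors}
\begin{enumerate}
\item {\rm (Twisted sectors)} For $d \in \g_\R$ let $I(d) = \{ j \mid d_j \in \Z \}$, and let
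\[ D = \{ d \in \g_\R \mid I(d) \text{ is semistable} \} . \]
The fixed locus of $\exp(d)$ is the coordinate subspace $\C^{I(d)}$. Hence $\exp$ identifies $D/\g_\Z$ with the set of elements of $G$ that fix a semistable point. This set is a finite union of finite groups, so $D/\g_\Z$ is finite and $D \subset \g_\Q$. By adding multiples of $e_+$, choose a set $D_0 \ni 0$ of representatives satisfying $d \ge 0$. Then
\[ I_Y = \bigsqcup_{d \in D_0} Y_d, \qquad Y_d = (\C^{I(d)} \cap X^{\sst})/G . \]
\item {\rm (Classical relations)} Let $\cJ(d)$ be the set of $J \subset I(d)$ for which $I(d) \setminus J$ is unstable. Write $\mu_J = \prod_{j \in J} \mu_j$.
\end{enumerate}
\end{notation}

\begin{theorem} \label{dj} {\rm (Danilov-Jurkiewicz \cite{danilov,jurk}, \cite[Theorem 12.4.1]{cls})} For $d \in D$ the restriction $S \to H(Y_d,\Q)$ is surjective. Its kernel is generated by the $\mu_J$ with $J \in \cJ(d)$.
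\end{theorem}

This is the usual presentation for the coarse space of $Y_d$, a projective simplicial toric variety. Indeed, $H^2(Y_d,\Q)$ is the quotient of $\g_\Q^\vee$ by the $\mu_j$ with $\{j\} \in \cJ(d)$. The remaining $\mu_j$ with $j \in I(d)$ restrict to positive multiples of the invariant prime divisors, and a set $J$ of these divisors has empty intersection exactly when $J \in \cJ(d)$.

For each $d \in D_0$ we fix a set $\cA_d \subset S$ of homogeneous polynomials that restricts to a basis of $H(Y_d,\Q)$.

\begin{definition} \label{affine} {\rm (Affine gauged maps with one marking \cite[Section 5.4]{qk2})} An object of $\M(d)$ consists of the following data.
\begin{enumerate}
\item A twisted nodal curve $C$ of genus zero with a root $z_0$ and a marking $z_1$.
\item A {\em scaling}, that is, a section of the projective completion of the dualizing sheaf, infinite at $z_0$ and finite at $z_1$. On each component it is zero, infinite, or {\em affine}. The last means that it equals $dz$ for a coordinate $z$ whose pole is the special point nearest the root. Along any path leaving the root the scaling is first infinite, then affine on at most one component, then zero. Stacky points occur only at the root and at nodes with infinite scaling.
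\item A representable map $u: C \to X/G$ of degree $d$. This is a $G$-bundle $P$ together with sections $u_j$ of the line bundles $L_j$ associated to the weights $\mu_j$.
\end{enumerate}
The map is required to be semistable where the scaling is infinite, $P$ must be trivial on components with zero scaling, and the automorphism group must be finite. The maps $\ev_1$ and $\ev_\infty$ evaluate at $z_1$ and $z_0$.
\end{definition}

In our situation no component has zero scaling. Such a component farthest from the root would have at most two special points, and $u$ would be constant on it because $X$ is affine. It follows that $z_1$ lies on an affine component, which we call $C_1$; we normalize its coordinate by $z(z_1) = 0$. Every affine component is a weighted projective line $\P(1,r)$. If $u$ has degree $b$ on it, then $u_j$ is there a polynomial in $z$ of degree at most $b_j$, and the coefficients of the $z^{b_j}$ with $j \in I(b)$ form the semistable point $u(\infty)$.

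Conventions for identifying the cohomology of the rigidified inertia stack with $H(I_Y,\Q)$ differ by a non-zero constant on each sector and by the involution $g \mapsto g^{-1}$. The constants will not matter. Since $g$ and $g^{-1}$ have the same fixed locus, we may label the sectors so that maps of degree $d$ with irreducible domain contribute to $H(Y_d,\Q)$.

\begin{lemma} \label{jets} {\rm (Monomials as Euler classes)} For $m \in \Z_{\ge 0}^k$, the jet bundle
\[ E_m = \bigoplus_{j=1}^k p_* \bigl( L_j / L_j(-m_j z_1) \bigr) \]
on $\M(d)$ has Euler class $\ev_1^* \mu^m$. The jets of $u$ define a section $\sigma_m$ of $E_m$, whose zero locus $Z_m(d)$ is the substack where each $u_j$ vanishes to order at least $m_j$ at $z_1$.
\end{lemma}

\begin{proof} Order of vanishing filters the $j$-th summand, with quotients $z_1^* L_j \otimes (T_{z_1}^\vee C)^{\otimes i}$ for $0 \le i < m_j$. The scaling is finite and non-zero at $z_1$, so it trivializes $T_{z_1}^\vee C$. Thus each quotient has first Chern class $\ev_1^* \mu_j$. The description of the zero locus is immediate.
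\end{proof}

Consequently $K_d(a \mu^m)$ is the push-forward from $Z_m(d)$ of $\ev_1^* a$ capped with the localized Euler class $0^! [\M(d)]^{\vir}$ of $\sigma_m$, see \cite[Section 14.1]{fulton}.

\begin{proposition} \label{leading} {\rm (Leading terms)} For each $d \in D_0$ there is a constant $c_d \ne 0$ such that for all $a \in S$,
\[ q^{-\omega(d)} K \bigl( a \mu^{\lceil d \rceil} \bigr) = c_d \, a|_{Y_d} + \text{\rm terms with positive powers of $q$} . \]
\end{proposition}

\begin{proof} We first note that for $b \in \g_\R$,
\begin{equation} \label{positive}
\text{if $b \ne 0$ and $b_j \ge 0$ for all $j$ in some semistable set, then $\omega(b) > 0$.}
\end{equation}
Indeed, $\omega$ is a combination with positive coefficients of some of the weights in that set. Their indices again form a semistable set, so they span $\g^\vee$ and cannot all vanish on $b$.

Put $m = \lceil d \rceil$ and consider a point of $Z_m(d')$, for any degree $d'$. We bound the energy of each component. On an affine component the set of $j$ with $u_j \not\equiv 0$ is semistable, because $u(\infty)$ is.
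\begin{itemize}
\item Let $b$ be the degree on $C_1$. If $u_j \not\equiv 0$ on $C_1$, then $b_j \ge m_j \ge d_j$. By \eqref{positive} applied to $b - d$, either $b = d$ or $\omega(b) > \omega(d)$.
\item An unmarked affine component has non-zero degree, since otherwise $u$ would be constant on it and translations would be automorphisms. Its energy is positive by \eqref{positive}.
\item A component with infinite scaling maps to $Y$. Its energy is positive unless it is contracted in the coarse space. In that case its energy is zero and it has at least three special points.
\end{itemize}
Hence $\omega(d') \ge \omega(d)$. If equality holds, then $b = d$ and all components other than $C_1$ have infinite scaling and are contracted. They would form a stable genus zero curve with only two markings, namely $z_0$ and the node leading to $C_1$. So there are none, and $C = C_1$ and $d' = d$. Thus $K_{d'}(a\mu^m) = 0$ whenever $d' \ne d$ and $\omega(d') \le \omega(d)$, and $Z_m(d)$ lies in the open substack of $\M(d)$ with irreducible domain.

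This substack is $U/G$, where $U$ is the open set of tuples of polynomials with $\deg u_j \le d_j$ and $u(\infty)$ semistable. Since $d \ge 0$ we have $H^1(C,L_j) = 0$, so the virtual class restricts to the fundamental class. The section $\sigma_m$ records the coefficients of $z^i$ in $u_j$ for $i < d_j$. It is therefore transverse to zero, and $Z_m(d)$ consists of the tuples with
\[ u_j = v_j z^{d_j} \ \ (j \in I(d)), \qquad u_j = 0 \ \ (j \notin I(d)), \qquad v \in \C^{I(d)} \cap X^{\sst} . \]
So $Z_m(d) \cong Y_d$. Under this isomorphism $\ev_1^* a$ becomes $a|_{Y_d}$ and $\ev_\infty$ becomes the rigidification map of $Y_d$. Hence $K_d(a \mu^m) = c_d \, a|_{Y_d}$.
\end{proof}

\begin{corollary} \label{basis} {\rm (A basis in the image)} The classes $q^{-\omega(d)} K(a \mu^{\lceil d \rceil})$, for $d \in D_0$ and $a \in \cA_d$, form a basis of $QH(Y)$.
\end{corollary}

\begin{proof} Their matrix with respect to the basis $\{ c_d \, a|_{Y_d} \}$ has entries in $\Lambda_0$ and is the identity modulo the maximal ideal.
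\end{proof}

\section{Quantum Stanley-Reisner relations and the Jacobian ring} \label{rels}

In this section we show that $K$ extends to the completion and vanishes on $\widehat{QSR}$. We first reduce to relations of non-negative degree. The same observation gives the identification of $B$ with the Jacobian ring, which goes back to \cite{batyrev,iri:int}.

\begin{lemma} \label{units} {\rm (Non-negative degrees suffice)}
\begin{enumerate}
\item The ideal $QSR$ is generated by the $\mu^e - q^{\omega(e)}$ with $e \in \g_\Z$ and $e \ge 0$.
\item In $B$ every $\mu_j$ is a unit, and $\mu^d = q^{\omega(d)}$ for all $d \in \g_\Z$.
\item The assignment $\mu_j \mapsto x_j$ defines an isomorphism $B \to \Jac(W)$.
\end{enumerate}
\end{lemma}

\begin{proof} Work modulo the relations in (a). The one for $e_+$ makes every $\mu_j$ a unit. Any $d \in \g_\Z$ is the difference of $d + n e_+ \ge 0$ and $n e_+ \ge 0$ for large $n$, so $\mu^d = q^{\omega(d)}$. Clearing denominators gives the generators of $QSR$, which proves (a) and (b). For (c), the quotient of $\Lambda[x_1,\dots,x_k]$ by the linear relations among the weights is $S \otimes \Lambda$. Inverting the $x_j$ and imposing $x^d = q^{\omega(d)}$ then yields $B$, by (b).
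\end{proof}

\begin{proposition} \label{shift} {\rm (Shifting the degree)} For $a \in S$ and $e \in \g_\Z$ with $e \ge 0$,
\[ K(a \mu^e) = q^{\omega(e)} K(a) . \]
\end{proposition}

\begin{proof} We show that $K_{d+e}(a \mu^e) = K_d(a)$ for every $d \in \g_\Q$. Given a $G$-bundle $P$ on a family of marked curves, let $P'$ be its product with the $G$-bundle induced from $\cO(-z_1)$ by the cocharacter $e$. The line bundles associated to $P'$ are $L_j' = L_j(-e_j z_1) \subset L_j$. Write $L = \bigoplus L_j$ and $L' = \bigoplus L_j'$, so that $E_e = p_*(L/L')$.

A section $u$ of $L$ satisfies $\sigma_e = 0$ exactly when it is a section of $L'$. The correspondence $(P,u) \leftrightarrow (P',u)$ is functorial, so it preserves automorphism groups. It changes nothing away from $z_1$, which is a non-stacky point with finite non-zero scaling, so it preserves the other conditions of Definition \ref{affine} as well. Hence
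\begin{equation} \label{zero} Z_e(d+e) \cong \M(d) . \end{equation}
This isomorphism commutes with $\ev_\infty$. It also preserves $\ev_1^* a$, which is a characteristic class of $z_1^* P$, because the scaling trivializes $z_1^* \cO(-z_1) = T_{z_1}^\vee C$.

It remains to compare virtual classes. Let $\BB$ be the stack of domain curves equipped with a $G$-bundle. It is smooth over the stack of domain curves, with relative tangent complex $Rp_* \cO \otimes \g[1]$, while $u^* T_{X/G}$ is the complex $\cO \otimes \g \to L$. As in \cite[Section 4.5]{ckm}, the virtual class is therefore also defined by the usual obstruction theory $(Rp_* L)^\vee$ for sections of $L$, relative to $\BB$. Since $P \mapsto P'$ is an automorphism of $\BB$, the class $[\M(d)]^{\vir}$ corresponds under \eqref{zero} to the class defined by $(Rp_* L')^\vee$.

The maps $Z_e(d+e) \to \M(d+e) \to E_e$ over $\BB$ are the maps on stacks of sections induced by $L' \to L \to L/L'$. The obstruction theory for sections is natural in the sheaf. So the dual of the exact triangle
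\[ Rp_* L' \to Rp_* L \to E_e \to Rp_* L'[1] \]
maps to the triangle of cotangent complexes of $Z_e(d+e) \to \M(d+e) \to \BB$. Concretely, on an affine chart of $\BB$ represent $Rp_* L$ by a map of vector bundles $\phi: F^0 \to F^1$, and the jet map by $s: F^0 \to E_e$. Then $(\phi,s): F^0 \to F^1 \oplus E_e$ represents $Rp_* L'$, and the two obstruction theories are those of the equations $\phi = 0$ and $\phi = s = 0$ on the total space of $F^0$.

The two theories are thus compatible over the zero section of $E_e$ in the sense of \cite{bf}. For compatible theories the Gysin map takes one virtual class to the other \cite[Theorem 1]{kkp}, \cite[Corollary 4.9]{manolache}:
\[ 0^! [\M(d+e)]^{\vir} = [\M(d)]^{\vir} . \]
By Lemma \ref{jets} this gives $K_{d+e}(a \mu^e) = K_d(a)$. Now multiply by $q^{\omega(d+e)}$ and sum over $d$.
\end{proof}

\begin{corollary} \label{kernel} {\rm (Passage to the completion)} The map $K$ extends continuously to $R$, and
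\[ R \cdot QSR \ \subset \ \widehat{QSR} \ \subset \ \ker K . \]
\end{corollary}

\begin{proof} Each $K_d$ vanishes on $S_n$ once $n$ exceeds the virtual dimension of $\M(d)$. By Theorem \ref{woodward} (a), the lowest power of $q$ occurring in $K(S_n)$ therefore tends to infinity with $n$. So $K$ extends term by term to $R$ and is continuous. It vanishes on $QSR$ by Lemma \ref{units} (a) and Proposition \ref{shift}, hence on the closure. The first inclusion follows by truncating power series.
\end{proof}

\section{Dimension bound via a linear program} \label{bound}

In this section we show that the polynomials of Corollary \ref{basis} span
\[ \widehat{B} := R / (R \cdot QSR), \]
and we deduce the main theorems. The spanning argument is purely algebraic.

\begin{definition} {\rm (Normalized monomials)} For $d \in D$ let
\[ \theta_d = q^{-\omega(d)} \mu^{\lceil d \rceil} \in B . \]
By Lemma \ref{units} (b) this makes sense even if $d$ has negative entries, and it depends only on the class of $d$ in $D/\g_\Z$. Note that $\theta_0 = 1$.
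\end{definition}

\begin{lemma} \label{lp} {\rm (Classical relations hold up to a power of $q$)} Let $d \in D$ and $J \in \cJ(d)$. There exist a rational number $c > 0$, a monomial $f \in S$ and $d' \in D$ such that in $B$
\[ \mu_J \, \theta_d = q^c f \, \theta_{d'} . \]
\end{lemma}

\begin{proof} Let $m \in \Z^k$ be obtained from $\lceil d \rceil$ by adding one to the entries indexed by $J$. Consider the linear program
\[ \text{maximize $\omega(b)$ over all $b \in \g_\R$ with $b \le m$.} \]
The point $d$ is feasible. The objective is bounded above, because $\omega$ is a non-negative combination of the weights. So there is an optimal point $d'$.

At any optimal point $b$ the set $I = \{ j \mid b_j = m_j \}$ of active constraints is semistable. Otherwise a hyperplane separates $\omega$ from the cone on the $\mu_j$ with $j \in I$. This gives $\eta \in \g_\R$ with $\omega(\eta) > 0$ and $\eta_j \le 0$ for $j \in I$, and $b + t\eta$ is a better feasible point for small $t > 0$.

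The active set at $d'$ is contained in $I(d')$, so $d' \in D$. The active set at $d$ is $I(d) \setminus J$, which is unstable, so $d$ is not optimal and $c := \omega(d') - \omega(d) > 0$. Finally $\lceil d' \rceil \le m$, and
\[ \mu_J \, \theta_d = q^{-\omega(d)} \mu^m = q^c \, \mu^{m - \lceil d' \rceil} \, \theta_{d'} . \qedhere \]
\end{proof}

\begin{theorem} \label{span} {\rm (A spanning set)} The elements $a \theta_d$, for $d \in D_0$ and $a \in \cA_d$, span $\widehat{B}$ over $\Lambda$.
\end{theorem}

\begin{proof} Let $N$ be the free $R_0$-module with basis $t_d$, $d \in D_0$, and let $\pi: N \to \widehat{B}$ send $t_d$ to $\theta_d$. Let $V \subset N$ be the $\Lambda_0$-span of the $a t_d$ with $d \in D_0$ and $a \in \cA_d$. There are finitely many pairs $(d,J)$ with $d \in D_0$ and $J \in \cJ(d)$. So Lemma \ref{lp} provides a rational $\epsilon > 0$ and elements
\[ r_{d,J} \in \ker \pi, \qquad r_{d,J} \equiv \mu_J t_d \mod q^\epsilon N . \]
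Consider the $\Lambda_0$-linear map
\[ \Phi: V \oplus \bigoplus_{(d,J)} R_0 \to N, \qquad (v,(f_{d,J})) \mapsto v + \sum f_{d,J} \, r_{d,J} . \]
For each $d$, Theorem \ref{dj} applied degree by degree gives
\[ R_0 = \sum_{a \in \cA_d} \Lambda_0 \, a + \sum_{J \in \cJ(d)} R_0 \, \mu_J . \]
Hence $\Phi$ is surjective modulo $q^\epsilon$. Given $y_0 \in N$, we can thus solve $y_n = \Phi(w_n) + q^\epsilon y_{n+1}$ for $n = 0,1,\dots$ in turn. The source and target of $\Phi$ are products of copies of $\Lambda_0$, so they are $q$-adically complete and separated. Therefore $y_0 = \Phi(\sum_n q^{n\epsilon} w_n)$, and $\Phi$ is surjective.

It follows that $\pi(V) = \pi(N)$. Since $\theta_0 = 1$, this module contains the image of $R_0$, which spans $\widehat{B}$ over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] By Corollary \ref{kernel}, $K$ induces a linear map $\widehat{B} \to QH(Y)$. It takes the spanning set of Theorem \ref{span} to the basis of Corollary \ref{basis}, so it is bijective. In particular both inclusions in Corollary \ref{kernel} are equalities. By Theorem \ref{span} every element of $\widehat{B}$ is represented by a polynomial, and on polynomials $K$ is multiplicative by Theorem \ref{woodward} (c).
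\end{proof}

\begin{proof}[Proof of Theorem \ref{mainjac}] By Lemma \ref{units} (c), $A$ is the quotient of $S \otimes \Lambda_0$ by $Q = QSR \cap (S \otimes \Lambda_0)$. The $\mu_j$ generate the ideal of polynomials without constant term. So the completion of $A$ is $R_0/\overline{Q}$, where $\overline{Q}$ is the closure of $Q$ for the degree filtration. The ideal $\overline{Q}[q^{-1}]$ of $R$ lies between $R \cdot QSR$ and $\widehat{QSR}$, which coincide. Hence $\Jac_+(W) = \widehat{B}$, and Theorem \ref{main} gives the isomorphism.

By Theorem \ref{span}, $\widehat{B}$ is a finite-dimensional quotient of $B = \Jac(W)$. It is therefore the product of its localizations at finitely many critical points. If $c \in \Lambda$ has valuation at most zero, then $\mu_j - c = -c(1 - \mu_j/c)$ is a unit in $R$. So only points where every $x_j$ has positive valuation can occur.

Conversely, let $\p \subset B$ be the maximal ideal of such a point. In the finite-dimensional algebra $B/\p^n$, each $\mu_j$ is a scalar of positive valuation plus a nilpotent element, so every series in $R_0$ converges there. Thus $B \to B/\p^n$ factors through $\widehat{B}$ for all $n$. By Krull's intersection theorem the kernel of $B \to \widehat{B}$ vanishes after localizing at $\p$, that is, $\widehat{B}_\p = B_\p$.
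\end{proof}

\end{document}
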